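\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbf F}
\newcommand{\E}{\mathbf E}
\newcommand{\II}{\mathcal I}
\DeclareMathOperator{\BEC}{BEC}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\lead}{lead}

\title{Deciding Which Monomial Codes Achieve Capacity\\ via Alphabet Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polar codes and Reed--Muller codes are cut from the same matrix, and both achieve capacity. They belong to a large class, the decreasing monomial codes, which also contains many hybrids of the two. The existing capacity proofs work near the two ends of this class and leave the codes in between undecided.

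In this paper, we decide the question for the whole class, under bit-MAP decoding, on every binary memoryless symmetric channel. We regard blocks of bits as symbols of a larger alphabet and show that the extrinsic channels seen by these symbols collapse onto subspace erasure channels. This gives a formula for the conditional entropy of any decreasing monomial code, accurate to $\varepsilon$ per bit, as a maximum over linear codes whose length depends only on $\varepsilon$. The formula yields a necessary and sufficient test for vanishing conditional entropy and determines the bit-MAP threshold. In particular, every code in the polar-to-Reed--Muller interpolation of Mondelli, Hassani, and Urbanke achieves the capacity of the erasure channel, and every symmetric channel has a continuum of capacity-achieving hybrids.
\end{abstract}

\begin{IEEEkeywords}
Polar code, Reed--Muller code, decreasing monomial code, MAP threshold, non-binary alphabet.
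\end{IEEEkeywords}

\section{Introduction}

Take a Kronecker power of $\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$ and delete some of its rows. What remains generates a code. Which choices of rows achieve capacity? Two answers are famous. This paper gives the full answer among the choices that respect the standard reliability order of the rows.

The first famous answer is Ar\i kan's \cite{Ari09}. He attaches a synthetic channel to each row and keeps the rows whose channels are nearly noiseless. The resulting polar code achieves the capacity of the binary memoryless symmetric (BMS) channel it was designed for. Abbe and Ye \cite{AbY} later obtained another capacity-achieving choice by polarizing the rows in a different order.

The second answer is to keep the heaviest rows, which gives Reed--Muller (RM) codes. Kudekar et al.\ \cite{KKM} proved that they achieve capacity on the binary erasure channel (BEC). Reeves and Pfister \cite{ReP} treated all BMS channels under bit-MAP decoding, and Abbe and Sandon \cite{AbS} obtained vanishing block error. The methods have since reached codes with large stabilizer orbits on the BEC \cite{KCP}, nested doubly transitive codes \cite{PfR}, and products of RM codes \cite{PfR,ASS}.

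Both answers obey one channel-independent partial order on the rows \cite{BDOT,Sch}. The codes that obey it are called \emph{decreasing monomial codes}. Designers use this class freely, through weight constraints \cite{LST,RoD}, polarization weights \cite{He}, and partial symmetries \cite{IvU}.

A test case was posed by Mondelli, Hassani, and Urbanke \cite{MHU}. To transmit over $\BEC(p)$ at rate $R$, they use the rate-$R$ polar code $C_\alpha$ designed for $\BEC(\alpha p)$. This is the usual polar code at $\alpha=1$, and it becomes an RM code as $\alpha\to0$ at fixed length. They conjectured that the MAP error probability increases with $\alpha$, which would make every $C_\alpha$ capacity-achieving. The RM end was settled by \cite{KKM}. We know of no proof for a fixed $0<\alpha<1$.

Neither existing method applies there. Polarization certifies only rows that are good for the actual channel. The RM arguments need the orbits of a stabilizer to be large, or need the rate to stay almost unchanged when half of the positions are punctured. The known symmetries of $C_\alpha$ tie each position to a fixed neighbor, and puncturing those neighbors changes the rate by a constant.

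We get around this with an idea of Duursma, Gabrys, Guruswami, Lin, and Wang \cite{DGGLW}. They treat two bits as one symbol, so that a pair of BECs becomes a channel that reveals the symbol modulo a random subspace. They then twist the symbols by a linear map and show that the synthetic channels collapse onto a small family, which can be analyzed directly. Their goal is the scaling exponent. We apply the same plan to MAP decoding.

The plan suits our problem for three reasons. First, a large symbol absorbs the neighbors that cause the trouble. Second, the code has built-in twists that fix one symbol and scramble the distant ones. Third, a posterior that ignores the distant noise must be uniform on a coset of a subspace, whatever the underlying channel is. Once the subspace is found, it points to a subcode that accounts for almost all of the decoder's uncertainty.

To state the result, cut a word of length $n=2^m$ into consecutive blocks of length $2^K$. For a linear code $V$ of length $2^K$, let $V^\oplus$ be the set of words whose blocks all lie in $V$. Let $J_W(V)$ be the mutual information of a uniform word of $V$ sent over $W$.

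\begin{theorem}[main theorem]\label{thm:intro}
For every $\varepsilon>0$ there is an integer $K$ with the following property. Let $X$ be a uniform codeword of a decreasing monomial code $C$ of length $n\ge2^K$, and let $Y$ be the output of any BMS channel $W$ on input $X$. Then
\[
0\le\frac{H(X\mid Y)}n-\max_{V\subseteq\F_2^{2^K}}\Bigl\{\frac{\dim(C\cap V^\oplus)}n-\frac{J_W(V)}{2^K}\Bigr\}\le\varepsilon ,
\]
where $V$ ranges over linear subspaces.
\end{theorem}

In words, such a code can fail for only one reason: it has a subcode that sits in a product of short codes and carries more bits than those short codes can deliver.

Several ingredients are borrowed. Comparing a code with its halves through an area theorem, and bounding a variance by symmetry, are due to \cite{ReP,AbS}; see also \cite{PfR}. Subspace-valued limits are familiar from non-binary polarization \cite{NaT}, and related structure appears in the study of RM codes \cite{ReP23,ASSV}. We select a scale by the usual energy-increment pigeonhole argument. The new steps are the two-level construction of the subspace and the argument that turns it into a subcode of the right dimension.

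The paper proceeds as follows. Section~\ref{sec:code} reviews monomial codes. Section~\ref{sec:test} sets up the formula and records its easy half. Section~\ref{sec:obs} builds perturbed observations and selects a scale. Section~\ref{sec:collapse} shows that extrinsic channels become subspace erasure channels. Section~\ref{sec:trap} shows that the resulting subspace traps the decoder's uncertainty. Section~\ref{sec:main} proves the main theorem and derives the test. Section~\ref{sec:apply} applies the test.

\section{Monomial Code}\label{sec:code}

This section fixes conventions. Entropies are in bits, $h_2$ is the binary entropy function, and $[m]=\{1,\dots,m\}$.

A word of length $n=2^m$ is a function $\F_2^m\to\F_2$. The monomials $x^a=\prod_{i\in a}x_i$, for $a\subseteq[m]$, form a basis. Up to ordering, they are the rows of the Kronecker power. A family $\II$ of subsets of $[m]$ is \emph{decreasing} if it is closed under two moves: deleting an element, and replacing an element $i$ by an absent element $j>i$. The span $C$ of $\{x^a:a\in\II\}$ is then a \emph{decreasing monomial code}. Thus $x_1$ is the most expensive variable; \cite{BDOT} numbers the variables in the opposite order.

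\begin{proposition}[symmetry \cite{BDOT}]\label{pro:sym}
The code $C$ is preserved by all translations of $\F_2^m$ and by the shears $x_i\mapsto x_i+x_j$ with $i<j$.
\end{proposition}

Define the \emph{imbalance} of the $j$th variable by
\[
\Delta_j:=\frac{|\{a\in\II:j\notin a\}|-|\{a\in\II:j\in a\}|}{n}.
\]

\begin{proposition}[late variables are balanced]\label{pro:half}
We have $\Delta_1\ge\dots\ge\Delta_m\ge0$ and $\Delta_j\le j^{-1/2}$. Let $C_0$ be the restriction of $C$ to the half $x_j=0$. Then $C$ is a subcode of codimension $n\Delta_j$ of the code $C_0\times C_0$ supported on the two halves.
\end{proposition}

Both propositions are proved in Appendix~\ref{pf:code}.

Every BMS channel $W$ is a mixture of binary symmetric channels \cite{RiU}. On input $x$, the receiver gets a random $\theta\in[0,1]$ and the bit $x+Z$, where $Z=1$ with probability $(1-\theta)/2$. We write $I(W)$ for the capacity. For $0\le\lambda\le1$, we write $\lambda W$ for the channel that delivers the output of $W$ with probability $\lambda$ and an erasure otherwise.

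For $a\subseteq[k]$, the synthetic channel $W_{k,a}$ is obtained from $W$ in $k$ steps. Step $j$ is Ar\i kan's serial (minus) transform if $j\in a$, and his parallel (plus) transform otherwise. Equivalently, say that $a$ precedes $a'$ if the least element of their symmetric difference lies in $a$. For a uniform word of length $2^k$, the channel $W_{k,a}$ takes the coefficient of $x^a$ to the received word and all preceding coefficients.

The two moves above can only upgrade a synthetic channel \cite{BDOT,Sch}. Hence the $\lfloor Rn\rfloor$ sets $a$ with the smallest Bhattacharyya parameters $Z(W_{m,a})$ form a decreasing family, provided ties are broken consistently with the moves. This is the \emph{rate-$R$ polar code designed for $W$}.

\section{A Local Test}\label{sec:test}

\subsection{Blocks and sections}

A \emph{level-$k$ block} is a set of $2^k$ positions obtained by fixing $x_{k+1},\dots,x_m$. We view the restriction of a word to a block as one symbol of the alphabet $\F_2^{2^k}$. For a subspace $V$ of this alphabet, $V^\oplus$ and $J_W(V)$ are as in the introduction. We drop the subscript $W$ when it is clear.

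For $b\subseteq\{k+1,\dots,m\}$, define the \emph{section}
\[
C^b:=\operatorname{span}\{x^a:a\subseteq[k],\ a\cup b\in\II\}\subseteq\F_2^{2^k}.
\]
Below, $\E_b$ averages over a uniformly random $b$.

\begin{proposition}[local form]\label{pro:local}
$\dim(C\cap V^\oplus)/n=2^{-k}\,\E_b\dim(V\cap C^b)$.
\end{proposition}

\subsection{Code functionals}

The \emph{equivocation} of $C$ on $W$ is $H(C,W):=H(X\mid Y)/n$. Its \emph{level-$k$ estimate} is
\[
\Phi_k(C,W):=2^{-k}\max_{V\subseteq\F_2^{2^k}}\bigl\{\E_b\dim(V\cap C^b)-J_W(V)\bigr\}.
\]
This depends on $C$ only through the law of a random section. For instance, if $C$ has rate $R$, then $\Phi_0=\max(0,R-I(W))$, which is Shannon's converse.

\begin{proposition}[easy half]\label{pro:easy}
$0\le\Phi_0\le\Phi_1\le\dots\le\Phi_m=H(C,W)$.
\end{proposition}

Propositions~\ref{pro:local} and~\ref{pro:easy} are proved in Appendix~\ref{pf:local}. The main theorem says that this chain nearly reaches its end after a number of steps that does not depend on $m$, $C$, or $W$.

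\section{Observation Synthesis}\label{sec:obs}

\subsection{Looks}

A \emph{noisy look} at a block is the output of $W$ on its bits. A \emph{perfect look} is the block itself. An \emph{observation} is a collection of looks whose presence is decided by random flags. The flags are independent of the codeword and the noise, and the receiver knows them. We write $H_C(X\mid Y)$ when we need to specify that $X$ is uniform on $C$.

Four standard facts will be used repeatedly.
\begin{itemize}
\item[(O1)] If $C'\subseteq C$ are linear, then $H_C(X\mid Y)=H(X\bmod C'\mid Y)+H_{C'}(X\mid Y)$.
\item[(O2)] A group of looks gives less information when more other looks are present. Hence removing several disjoint groups costs at least the sum of their individual costs.
\item[(O3)] Altering the looks at $N$ positions changes the conditional entropy of any function of $X$ by at most $N$.
\item[(O4)] Suppose each look in a family is present with probability $q$, and the flags of the family are independent of all other flags. Then the family gives at least $q$ times the information it gives when fully present.
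\end{itemize}
Fact (O4) is a form of Shearer's inequality. Proofs are in Appendix~\ref{pf:obs}.

\subsection{Observation at level $k$}

Let $Y^k(t,u)$ be the observation in which every level-$k$ block has a noisy look with probability $1-t$ and a perfect look with probability $u$, all flags being independent. Put
\[
H_k(t,u):=H(X\mid Y^k(t,u))/n .
\]
Note that $H_k(0,0)=H(C,W)$.

\begin{lemma}[convexity]\label{lem:convex}
For any linear code, $H_k$ is nondecreasing and convex in $t$, and nonincreasing and convex in $u$. Both slopes are at most $1$ in absolute value.
\end{lemma}

\begin{lemma}[coarser is worse]\label{lem:coarse}
Let $k\le k'$, and let $Y$ consist of looks at level-$k$ blocks. In each level-$k'$ block, group the noisy flags into one family and the perfect flags into another. Suppose all these families are independent, each noisy look is present with probability $1-t$, and each perfect look is present with probability $u$. Then $H(X\mid Y)/n\le H_{k'}(t,u)$. In particular, $H_k\le H_{k'}$.
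\end{lemma}

These two lemmas are also proved in Appendix~\ref{pf:obs}.

\subsection{Choosing a scale}

Fix $0<\delta\le1/4$. Put $\tau:=\delta^7$ and $L:=\lceil\delta^{-7}\rceil$. Define levels by $k_0:=0$ and
\begin{equation}\label{eq:levels}
k_{j+1}:=\bigl\lceil 2^{32}\delta^{-38}d_j^{\,2}\,4^{d_j}\bigr\rceil,\qquad d_j:=2^{k_j}.
\end{equation}
Let $K:=k_L+1$, and assume $m\ge K$. For consecutive levels $k=k_j$ and $k'=k_{j+1}$, define
\begin{align*}
e_1&:=\delta^{-2}\bigl[H_k(t-\delta^2,u)-2H_k(t,u)+H_{k'}(t+\delta^2,u)\bigr],\\
e_2&:=\delta^{-4}\bigl[H_k(t,u-\delta^4)-2H_k(t,u)+H_{k'}(t,u+\delta^4)\bigr].
\end{align*}
By the last two lemmas, both are nonnegative. They are small when $H_k$ is nearly affine around $(t,u)$ and the next level makes little difference.

\begin{lemma}[quiet scale]\label{lem:scale}
There are $0\le j<L$ and $t,u\in[\delta,2\delta]$ such that $e_1+e_2/\delta^2\le12\delta$.
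\end{lemma}

The proof is in Appendix~\ref{pf:scale}. We fix these $k,k',t,u$ until the main theorem is proved. From now on, a \emph{block} has level $k$ and size $d:=2^k$, and a \emph{superblock} has level $k'$ and size $D:=2^{k'}$. Write $Y^\circ:=Y^k(t,u)$.

\section{Extrinsic Channels Become Subspace Erasure Channels}\label{sec:collapse}

We perturb $Y^\circ$ once more. Mark each superblock independently with probability $\tau$. In a marked superblock, discard all looks, and then reveal the whole superblock with probability $s$. Call the result $Y$.

Superblocks are indexed by $z=(x_{k'+1},\dots,x_m)$. Write $X_z$ and $Y_z$ for the parts of $X$ and $Y$ in superblock $z$, and $Y_{\sim z}$ for the rest of $Y$. Let $P$ be the set of nonzero $z$ with $x_{k'+1}=0$. The first step is to see that $Y_P$ tells us almost as much about $X_0$ as $Y_{\sim0}$ does.

\begin{lemma}[half is enough]\label{lem:enough}
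There is $s\in[0,1]$ such that $I(X_0;Y_{\sim0}\mid Y_P)\le D\Delta_{k'+1}/\tau$.
\end{lemma}

The proof is in Appendix~\ref{pf:enough}. Fix this $s$.

The bound is small compared with $D$ but need not be small in absolute terms, so we cannot use a whole superblock as our symbol. Instead, split $X_z$ into its $M:=D/d$ blocks $X_{z,1},\dots,X_{z,M}$ and examine them successively. Put
\[
\eta_i:=I(X_{0,i};Y_{\sim0}\mid Y_P,X_{0,<i}).
\]
By the chain rule, Proposition~\ref{pro:half}, and \eqref{eq:levels},
\begin{equation}\label{eq:eta}
\frac1M\sum_{i=1}^M\eta_i\le\frac{d\Delta_{k'+1}}\tau\le2^{-16}\,2^{-d}\,\delta^{12}.
\end{equation}

Let $\pi_i$ be the posterior of $X_{0,i}$ given $(Y_{\sim0},X_{0,<i})$, translated so that the true value sits at $0$. It is a random distribution on $\F_2^d$. If the receiver learned exactly $X_{0,i}$ modulo a subspace, then $\pi_i$ would be uniform on that subspace. This is nearly what happens.

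\begin{theorem}[collapse]\label{thm:collapse}
For each $i$ there is a nonrandom subspace $V_i\subseteq\F_2^d$ such that
\[
\E\,\TV(\pi_i,U_{V_i})\le7\sqrt{2^d\eta_i},
\]
where $U_{V_i}$ is uniform on $V_i$ and $\TV$ is total variation distance.
\end{theorem}

The proof is in Appendix~\ref{pf:collapse}. It is the only place where the shears are used. Define
\[
V:=V_1\oplus\dots\oplus V_M\subseteq\F_2^D,
\]
and let $N_z$ denote noisy looks at all blocks of superblock $z$.

\begin{corollary}[entropic collapse]\label{cor:collapse}
For every superblock $z$,
\begin{align}
\sum_{i=1}^M H(X_{z,i}\bmod V_i\mid Y_{\sim z},X_{z,<i})&\le\delta^3D,\label{eq:mod}\\
J(V)&\le I(X_z;N_z\mid Y_{\sim z})+\delta^3D.\label{eq:J}
\end{align}
\end{corollary}

The proof is in Appendix~\ref{pf:cor}.

\section{A Local Subcode Traps the Uncertainty}\label{sec:trap}

We now show that $V$ is neither too small nor too large.

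Inequality \eqref{eq:mod} assumes that the earlier blocks of the superblock are known. At a quiet scale, those blocks are nearly independent of the current one given $Y$. So the assumption can be dropped.

\begin{lemma}[$V$ is large enough]\label{lem:large}
$H(X\bmod V^\oplus\mid Y^\circ)/n\le e_2+7\delta^3$.
\end{lemma}

Inequality \eqref{eq:J} bounds $J(V)$ by the value of looking at a superblock. At a quiet scale, this value is close to the slope
\[
S:=\delta^{-2}\bigl[H_k(t,u)-H_k(t-\delta^2,u)\bigr]\in[0,1].
\]

\begin{lemma}[$V$ is small enough]\label{lem:small}
$J(V)/D\le S+e_1+5\delta$.
\end{lemma}

The two lemmas are proved in Appendices~\ref{pf:large} and~\ref{pf:small}.

\section{Local Subcodes Determine the Threshold}\label{sec:main}

It remains to show that $C\cap V^\oplus$ has large dimension. Its equivocation follows that of $C$ over a short interval of $t$, and convexity extrapolates this to $t=1$.

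\begin{theorem}[main theorem]\label{thm:main}
Let $0<\delta\le1/4$, and let $K$ be as in Section~\ref{sec:obs}. For every decreasing monomial code $C$ with $m\ge K$ and every BMS channel $W$,
\[
\Phi_K(C,W)\le H(C,W)\le\Phi_K(C,W)+47\delta .
\]
\end{theorem}

\begin{IEEEproof}
The first inequality is Proposition~\ref{pro:easy}. For the second, put $C':=C\cap V^\oplus$ and $e:=e_2+7\delta^3$, and define
\[
\psi(t'):=H_{C'}\bigl(X\mid Y^k(t',u)\bigr)/n .
\]
By (O1) and Lemma~\ref{lem:large},
\[
\psi(t)\ge H_k(t,u)-e,\qquad \psi(t-\delta^2)\le H_k(t-\delta^2,u).
\]
So the average slope of $\psi$ on $[t-\delta^2,t]$ is at least $S-e/\delta^2$. Since $\psi$ is convex,
\begin{align*}
\frac{\dim C'}n\ge\psi(1)&\ge H_k(t,u)-e+(1-t)(S-e/\delta^2)\\
&\ge H(C,W)-u+S-t-2e/\delta^2 .
\end{align*}
The last line uses $S\le1$ and $H_k(t,u)\ge H_k(0,u)\ge H(C,W)-u$. Subtract the bound of Lemma~\ref{lem:small} and use $t+u\le4\delta$:
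\[
\frac{\dim C'}n-\frac{J(V)}D\ge H(C,W)-23\delta-e_1-\frac{2e_2}{\delta^2}\ge H(C,W)-47\delta .
\]
The left side is at most $\Phi_{k'}$, which is at most $\Phi_K$.
\end{IEEEproof}

Together with Proposition~\ref{pro:local}, this proves Theorem~\ref{thm:intro}.

Now let $(C_m)$ be a sequence of decreasing monomial codes with $m\to\infty$. Say that it \emph{passes the test on $W$} if, for every $k$ and every subspace $V\subseteq\F_2^{2^k}$,
\begin{equation}\label{eq:test}
\limsup_{m\to\infty}\ \E_b\dim(V\cap C_m^b)\le J_W(V).
\end{equation}
Let $P_{\rm b}$ denote the bit-MAP error probability.

\begin{theorem}[exact test]\label{thm:test}
Let $W$ be a BMS channel with $I(W)>0$.
\begin{itemize}
\item[(a)] $H(C_m,W)\to0$ if and only if $(C_m)$ passes the test on $W$.
\item[(b)] If $P_{\rm b}\to0$ on $W$, then $(C_m)$ passes the test on $W$.
\item[(c)] If $(C_m)$ passes the test on $\lambda W$ for some $\lambda<1$, or on a degradation of such a channel, then $P_{\rm b}\to0$ on $W$.
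\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{pf:test}. A noisier BEC, or a noisier binary symmetric channel, is a degradation of some $\lambda W$ with $\lambda<1$. So in both families, the bit-MAP threshold is exactly the supremum of the noise levels at which \eqref{eq:test} holds.

Block error can be handled by an outer check of vanishing rate. Put $h:=H(C_m,W)$. By Markov's inequality, the transmitted word lies among the $2^{n\sqrt h}$ most likely codewords with probability at least $1-\sqrt h$. Adding $\lceil n\sqrt h+\sqrt n\rceil$ random parity checks therefore leaves an expected block error probability of at most $\sqrt h+2^{-\sqrt n}$.

\section{Interpolating Codes Achieve Capacity}\label{sec:apply}

The test can be verified without enumerating subspaces. For $a\subseteq[k]$, let $\rho_k(a)$ be the fraction of sets $b$ with $a\cup b\in\II$. We call $\rho_k$ the \emph{profile} of the code. An RM code has an asymptotically flat profile, while a capacity-achieving polar code has the profile $I(W_{k,a})$. Since \eqref{eq:test} is linear in the law of the section, these can be mixed.

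\begin{proposition}[mixing rule]\label{pro:mix}
Let $W=\lambda W'$ with $I(W)>0$. Let $\beta,\gamma\ge0$ satisfy $\beta+\gamma<1$. Suppose that, for every $k$ and every $a\subseteq[k]$,
\[
\limsup_{m\to\infty}\rho_k(a)\le\beta\lambda\,I(W'_{k,a})+\gamma\,I(W).
\]
Then $P_{\rm b}\to0$ on $W$.
\end{proposition}

The proof is in Appendix~\ref{pf:mix}. The three corollaries below are proved in Appendix~\ref{pf:apps}. The first one covers the interpolation of \cite{MHU}.

\begin{corollary}[polar codes designed for a better channel]\label{cor:mhu}
Let $0<I(W')<1$, $0<\lambda\le1$, and $0<R<\lambda I(W')$. The rate-$R$ polar codes designed for $W'$ have $P_{\rm b}\to0$ on $\lambda W'$. In particular, for all $0<\alpha\le1$ and $0<R<1-p<1$, the codes $C_\alpha$ have $P_{\rm b}\to0$ on $\BEC(p)$.
\end{corollary}

The second gives an interpolation on an arbitrary channel. It keeps all monomials of low degree and applies the polar rule to those of intermediate degree.

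\begin{corollary}[hybrids]\label{cor:hybrid}
Let $W$ be a BMS channel. Choose degrees $r_1\le r_2$ whose RM codes have rates tending to $R_1$ and $R_2$, and let
\[
\II:=\{a:|a|\le r_1\}\cup\{a:|a|\le r_2,\ Z(W_{m,a})\le1/2\}.
\]
The rate tends to $R:=R_1+(R_2-R_1)I(W)$. If $R<I(W)$, then $P_{\rm b}\to0$ on $W$.
\end{corollary}

The third is the special case in which the alphabet need not be extended. It can also be reached by adapting \cite{ReP} directly.

\begin{corollary}[balanced codes]\label{cor:flat}
If $\Delta_1\to0$ and the rate tends to $R$, then $P_{\rm b}\to0$ on every BMS channel of capacity above $R$. This applies to the weighted RM codes $\II=\{a:\sum_{j\in a}w_j\le r\}$ whenever $w_1\ge\dots\ge w_m>0$ and $w_1/\|w\|_2\to0$.
\end{corollary}

The test also detects failure. Suppose $0<I(W)<1$, and take
\[
\II:=\{a:|a|\le r_1\}\cup\{a:1\notin a,\ |a|\le r_2\}.
\]
Choose $I(W_{1,\emptyset})<R_2<1$ and $R_1>0$ with $R_1+R_2<2I(W)$. The rate tends to $(R_1+R_2)/2$, which is below capacity. The codes are transitive, and their distances and dual distances grow. Yet \eqref{eq:test} fails for the repetition code of length two.

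\section{Conclusions}

We showed that the equivocation of a decreasing monomial code is determined, up to $\varepsilon$, by finitely many short codes. We first showed that the extrinsic channels of suitable blocks are close to subspace erasure channels. We then showed that these subspaces cut out a subcode that explains the equivocation. The resulting test places polar codes, RM codes, and the codes between them under one criterion.

Three limitations remain. The level $K$ is a tower function of $1/\varepsilon$, so the theorem says nothing at practical lengths. Our guarantees concern bit error, or block error after $o(n)$ extra checks; the monotonicity conjectured in \cite{MHU} remains open. Finally, \cite{MHU} also proposes interpolations for channels other than the BEC. For those, Theorem~\ref{thm:test} reduces the question to inequalities between short codes, which we have not verified.

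\appendices

\section{Proofs for Codes and Observations}

\subsection{Symmetry and imbalance (Propositions~\ref{pro:sym} and~\ref{pro:half})}\label{pf:code}

\begin{IEEEproof}
Let $i\in a\in\II$. The map $x_i\mapsto x_i+1$ sends $x^a$ to $x^a+x^{a\setminus\{i\}}$. The map $x_i\mapsto x_i+x_j$ with $j>i$ sends it to $x^a+x^{(a\setminus\{i\})\cup\{j\}}$. All these monomials lie in $C$, and monomials without $x_i$ are fixed.

The deletion move gives $\Delta_j\ge0$. For $i<j$, the replacement move shows that at least as many members of $\II$ contain $j$ as contain $i$. Hence $\Delta_i\ge\Delta_j$. The $\Delta_j$ are the degree-one Fourier coefficients of the indicator of $\II$, so Parseval's identity gives $j\Delta_j^2\le\sum_i\Delta_i^2\le1$.

Write a codeword as $f_0+x_jf_1$, where $f_0$ and $f_1$ do not involve $x_j$. Both lie in $C_0$, which is spanned by the monomials of $C$ without $x_j$. The two halves of the codeword are $f_0$ and $f_0+f_1$, so $C\subseteq C_0\times C_0$. The codimension is $2\dim C_0-|\II|=n\Delta_j$.
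\end{IEEEproof}

\subsection{Local form and easy half (Propositions~\ref{pro:local} and~\ref{pro:easy})}\label{pf:local}

\begin{IEEEproof}
Expand a word uniquely as $f=\sum_bx^bf_b(x_1,\dots,x_k)$. Then $f\in C$ if and only if $f_b\in C^b$ for all $b$. The blocks of $f$ and the functions $f_b$ span the same space. So $f\in V^\oplus$ if and only if $f_b\in V$ for all $b$. Summing dimensions proves Proposition~\ref{pro:local}.

Taking $V=0$ gives $\Phi_0\ge0$. Replacing $V$ by $V\oplus V$ gives $\Phi_k\le\Phi_{k+1}$. By (O1), both $J(V)$ and $H_V(X\mid Y)$ increase with $V$. So at level $m$,
\[
\dim(C\cap V)-J(V)\le\dim(C\cap V)-J(C\cap V)=H_{C\cap V}(X\mid Y)\le H_C(X\mid Y),
\]
with equality for $V=C$.
\end{IEEEproof}

\subsection{Basic facts (O1--O4, Lemmas~\ref{lem:convex} and~\ref{lem:coarse})}\label{pf:obs}

\begin{IEEEproof}
For (O1), use the chain rule. Given $X\bmod C'$, the receiver can subtract a coset representative from every look.

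For (O2), let $A$ and $B$ be disjoint groups of looks. They are independent given $X$, so $I(X;A\mid B)=I(X;A)-I(B;A)$. This decreases as $B$ grows. The second sentence of (O2) follows by removing the groups one at a time.

For (O3), every choice of looks at the $N$ positions lies between no look and a perfect look. These extremes differ by at most $N$ bits.

For (O4), order the family. By (O2), a subfamily gives at least the sum, over its members, of the information that the member adds to all its predecessors in the full family. Take expectations.

For Lemma~\ref{lem:convex}, note that $H(X\mid Y)$ is affine in the probability of each single flag. So $n\,\partial_tH_k$ is the sum over blocks $B$ of the information that the noisy look at $B$ adds to all other present looks. Each term lies in $[0,|B|]$ and increases with $t$ by (O2). The argument for $u$ is the same.

For Lemma~\ref{lem:coarse}, replace the families one at a time by all-or-nothing families with the same marginals. By (O4), no replacement lowers $H(X\mid Y)$.
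\end{IEEEproof}

\subsection{Quiet scale (Lemma~\ref{lem:scale})}\label{pf:scale}

\begin{IEEEproof}
The differences $H_{k_{j+1}}-H_{k_j}$ are nonnegative and sum to at most $1$. So for some $j<L$, the integral of the difference over $[0,3\delta]^2$ is at most $9\delta^2/L$. Its average over any $\delta\times\delta$ subsquare is then at most $9\delta^7$.

Let $\varphi$ be monotone and $1$-Lipschitz, and let $0<w\le\delta$. Telescoping gives
\[
\int_\delta^{2\delta}\bigl[\varphi(y-w)-2\varphi(y)+\varphi(y+w)\bigr]\,dy\le w^2 .
\]
Each of $e_1$ and $e_2$ is a second difference of $H_k$ plus a value of $H_{k'}-H_k$, divided by the step size. Hence, over $(t,u)\in[\delta,2\delta]^2$, the average of $e_1$ is at most $\delta+9\delta^5$ and the average of $e_2$ is at most $\delta^3+9\delta^3$. The average of $e_1+e_2/\delta^2$ is therefore at most $12\delta$.
\end{IEEEproof}

\section{Proofs for Collapsing Channels}

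\subsection{Half is enough (Lemma~\ref{lem:enough})}\label{pf:enough}

\begin{IEEEproof}
Raising $s$ turns unobserved marked superblocks into revealed ones. Translations preserve $C$ and permute the superblocks transitively. Hence
\[
\frac{d}{ds}H_C(X\mid Y)=-\tau\sum_zH(X_z\mid Y_{\sim z})=-\frac{\tau n}D\,H(X_0\mid Y_{\sim0}).
\]
Apply Proposition~\ref{pro:half} with $j=k'+1$. In the code $C_0\times C_0$, the two halves are independent, and the half $x_j=0$ has the same law as in $C$. The same computation therefore gives
\[
\frac{d}{ds}H_{C_0\times C_0}(X\mid Y)=-\frac{\tau n}D\,H(X_0\mid Y_P).
\]
By (O1), the difference $H_{C_0\times C_0}(X\mid Y)-H_C(X\mid Y)$ lies in $[0,n\Delta_{k'+1}]$ for every $s$. Integrating its derivative gives
\[
\frac{\tau n}D\int_0^1I(X_0;Y_{\sim0}\mid Y_P)\,ds\le n\Delta_{k'+1}.
\]
Some $s$ is no worse than the average.
\end{IEEEproof}

\subsection{Collapse (Theorem~\ref{thm:collapse})}\label{pf:collapse}

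\begin{IEEEproof}
The bound is trivial when $\eta_i\ge1/48$, so assume $\eta_i<1/48$. For a character $\chi\colon\F_2^d\to\{\pm1\}$, define
\[
\mu_\chi:=\E[\chi(X_{0,i})\mid Y_{\sim0},X_{0,<i}],\qquad f_\chi:=\chi(X_{0,i})\,\mu_\chi .
\]
Define $\mu^P_\chi$ and $f^P_\chi$ in the same way with $Y_P$ in place of $Y_{\sim0}$. Note that $f_\chi=\sum_v\pi_i(v)\chi(v)$. Put $q_\chi:=\E\mu_\chi^2$. Then
\[
\E f_\chi=\E f_\chi^2=q_\chi,\qquad\Var f_\chi=q_\chi(1-q_\chi).
\]
By Pinsker's inequality,
\begin{equation}\label{eq:pinsker}
\E(f_\chi-f^P_\chi)^2=\E(\mu_\chi-\mu^P_\chi)^2\le(2\ln2)\,\eta_i .
\end{equation}

(A) We express $f_\chi$ through the noise. Let $\omega_z$ collect the mark, the flags, and the channel variables $(\theta,Z)$ of superblock $z$. The $\omega_z$ are i.i.d. The likelihood of $Y_z$ under the input $X_z+c_z$ is a function $\mathcal L(\omega_z,c_z)$ that does not depend on $X$. Therefore
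\[
\pi_i(v)\ \propto\sum_{\substack{c\in C\\ c_{0,<i}=0,\ c_{0,i}=v}}\ \prod_{z\ne0}\mathcal L(\omega_z,c_z).
\]
So $f_\chi$ is a function of $(\omega_z)_{z\ne0}$. Likewise, $f^P_\chi$ is a function of $\omega_P$.

(B) We twist. For a linear form $\ell$ in $x_{k'+2},\dots,x_m$, consider the map $x_{k'+1}\mapsto x_{k'+1}+\ell$. It preserves $C$ by Proposition~\ref{pro:sym}. It fixes superblock $0$ pointwise and permutes the other superblocks without changing the coordinates inside them. By (A), $f_\chi$ is invariant under this permutation of the $\omega_z$.

Let $P_\ell$ be the image of $P$. Conditional expectation is the best approximation in $L^2$, so invariance and \eqref{eq:pinsker} give
\[
\E\bigl(f_\chi-\E[f_\chi\mid\omega_{P_\ell}]\bigr)^2\le(2\ln2)\,\eta_i\qquad\text{for every }\ell .
\]
Take the Efron--Stein decomposition $f_\chi=\sum_Tf_{\chi,T}$ into orthogonal components indexed by sets $T$ of nonzero superblocks \cite[Ch.~8]{ODo}. The left side above equals $\sum_{T\not\subseteq P_\ell}\E f_{\chi,T}^2$. For a uniform $\ell$, each nonzero $z$ lies in $P_\ell$ with probability at most $1/2$. Averaging over $\ell$ therefore gives $\frac12\Var f_\chi\le(2\ln2)\eta_i$. Hence $q_\chi(1-q_\chi)\le3\eta_i$, and so
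\begin{equation}\label{eq:dichotomy}
\min(q_\chi,1-q_\chi)\le6\eta_i .
\end{equation}

(C) We find the subspace. Let $\Lambda:=\{\chi:q_\chi\ge1/2\}$. The number $1-q_\chi$ is the least mean square error in estimating $\chi(X_{0,i})$. For $\chi,\chi'\in\Lambda$, the estimate $\mu_\chi\mu_{\chi'}$ shows that
\[
1-q_{\chi\chi'}\le2(1-q_\chi)+2(1-q_{\chi'})\le24\eta_i<1/2 .
\]
So $\Lambda$ is a group. Let $V_i$ be its annihilator. The Fourier transform of $U_{V_i}$ is the indicator $1_\Lambda$, and \eqref{eq:dichotomy} gives $\E(f_\chi-1_\Lambda(\chi))^2\le6\eta_i$ for every $\chi$. By Cauchy--Schwarz and Parseval,
\[
\E\,\TV(\pi_i,U_{V_i})\le\frac12\Bigl(\sum_\chi\E(f_\chi-1_\Lambda(\chi))^2\Bigr)^{1/2}\le\frac12\sqrt{6\cdot2^d\eta_i}.
\]
\end{IEEEproof}

\subsection{Entropic collapse (Corollary~\ref{cor:collapse})}\label{pf:cor}

\begin{IEEEproof}
By translation, take $z=0$. Theorem~\ref{thm:collapse}, \eqref{eq:eta}, and concavity give
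\begin{equation}\label{eq:avgtv}
\frac1M\sum_i\E\sqrt{\TV(\pi_i,U_{V_i})}\le\bigl(7\cdot2^{-8}\delta^6\bigr)^{1/2}\le\delta^3/6 .
\end{equation}

Consider two distributions on $\F_2^d$ at distance $\nu$. Couple them so that they differ with probability $\nu$, and give them the same channel noise. Conditioning on whether they differ shows that their entropies differ by at most $h_2(\nu)+\nu d\le3d\sqrt\nu$. The same bound holds for their entropies modulo $V_i$ and for their conditional entropies given the channel output. So their mutual informations differ by at most $6d\sqrt\nu$.

The distribution $U_{V_i}$ has entropy zero modulo $V_i$, so \eqref{eq:avgtv} gives \eqref{eq:mod}. Mutual information is unchanged by translating the input, so \eqref{eq:avgtv} also gives
\[
J(V)=\sum_iJ(V_i)\le\sum_iI(X_{0,i};N_{0,i}\mid Y_{\sim0},X_{0,<i})+\delta^3D .
\]
By (O2), replacing $X_{0,<i}$ by $N_{0,<i}$ can only increase each term. The terms then sum to $I(X_0;N_0\mid Y_{\sim0})$, which proves \eqref{eq:J}.
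\end{IEEEproof}

\section{Proofs for Trapping the Uncertainty}

By (O3), introducing or removing the marks changes any normalized conditional entropy below by at most $\tau$.

\subsection{$V$ is large enough (Lemma~\ref{lem:large})}\label{pf:large}

\begin{IEEEproof}
Put
\[
\kappa:=\frac1n\sum_{z,i}H(X_{z,i}\mid Y),\qquad\kappa':=\frac1n\sum_zH(X_z\mid Y).
\]
For every block,
\[
H(X_{z,i}\bmod V_i\mid Y)\le I(X_{z,i};X_{z,<i}\mid Y)+H(X_{z,i}\bmod V_i\mid Y_{\sim z},X_{z,<i}).
\]
The first terms sum to $n(\kappa-\kappa')$. With \eqref{eq:mod}, this gives
\begin{equation}\label{eq:tc}
H(X\bmod V^\oplus\mid Y^\circ)/n\le\kappa-\kappa'+\delta^3+\tau .
\end{equation}

We bound $\kappa$ from above. Regard $g:=H(X\mid Y)/n$ as a function of $u$, with $t$ and $s$ fixed. It is convex, as in Lemma~\ref{lem:convex}. The perfect look at an unmarked block is absent with probability $1-u$, and adding it is then worth the conditional entropy of that block. So $-(1-u)g'(u)$ equals the contribution of the unmarked blocks to $\kappa$, which is at least $\kappa-\tau$. By convexity,
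\[
\kappa\le(1-u)\,\delta^{-4}\bigl[H_k(t,u-\delta^4)-H_k(t,u)+2\tau\bigr]+\tau .
\]

We bound $\kappa'$ from below. Starting from $Y$, reveal each superblock independently with probability $\delta^4/(1-u)$. By subadditivity, the normalized entropy drops by at most $\delta^4\kappa'/(1-u)$. Ignoring the marks, each block now has a perfect look with probability $u+\delta^4$, and Lemma~\ref{lem:coarse} applies. So the new normalized entropy is at most $H_{k'}(t,u+\delta^4)+\tau$. Hence
\[
\kappa'\ge(1-u)\,\delta^{-4}\bigl[H_k(t,u)-H_{k'}(t,u+\delta^4)-2\tau\bigr].
\]

Subtracting gives $\kappa-\kappa'\le e_2+4\tau/\delta^4+\tau\le e_2+5\delta^3$. Substitute this into \eqref{eq:tc}.
\end{IEEEproof}

\subsection{$V$ is small enough (Lemma~\ref{lem:small})}\label{pf:small}

\begin{IEEEproof}
Let $G$ be the information that the noisy looks of $Y$ in superblock $z$ add to all other looks of $Y$. It does not depend on $z$. We may regard those noisy looks as part of $N_z$.

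On average, at most $(u+\tau)D$ positions of the superblock have a perfect look, and at most $(t+\tau)D$ lack a noisy look. Reveal first the perfect looks, then the present noisy looks, and then the missing ones. The chain rule and (O3) give
\[
I(X_z;N_z\mid Y_{\sim z})\le G+(t+u+2\tau)D .
\]

Starting from $Y$, discard all noisy looks in each superblock independently with probability $\delta^2/(1-t)$. By (O2), the normalized entropy rises by at least $\delta^2G/D$. Ignoring the marks, each block now has a noisy look with probability $1-t-\delta^2$. By Lemma~\ref{lem:coarse}, the new normalized entropy is at most $H_{k'}(t+\delta^2,u)+\tau$. Hence
\[
G/D\le\delta^{-2}\bigl[H_{k'}(t+\delta^2,u)-H_k(t,u)+2\tau\bigr]=S+e_1+2\delta^5 .
\]
Combine these two bounds with \eqref{eq:J}. The error terms total at most $4\delta+2\delta^7+2\delta^5+\delta^3\le5\delta$.
\end{IEEEproof}

\section{Proofs for Applying the Test}

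\subsection{Exact test (Theorem~\ref{thm:test})}\label{pf:test}

\begin{IEEEproof}
Each level has finitely many subspaces. So passing the test means that $\Phi_k(C_m,W)\to0$ for every $k$. Part (a) now follows from Proposition~\ref{pro:easy} and Theorem~\ref{thm:main}. Part (b) follows from (a) and Fano's bound $H(C_m,W)\le h_2(P_{\rm b})$.

For (c), part (a) and data processing give $H(C_m,\lambda W)\to0$. (The proof of (a) does not use $I(W)>0$.) Let $Y$ now be the plain output of $W$, fix a position $x$, and put $\mu:=\E[(-1)^{X_x}\mid Y_{\sim x}]$. By (O2) and transitivity,
\[
H(C_m,\lambda W)\ge(1-\lambda)\,I(X_x;Y_x\mid Y_{\sim x})=(1-\lambda)\,\E[\phi(\theta)-\phi(\theta\mu)],
\]
where $\phi(y):=1-h_2(\frac{1-y}2)$. The function $\phi$ is a power series in $y^2$ with nonnegative coefficients and no constant term. So $\phi(\theta\mu)\le\mu^2\phi(\theta)$. Also, $\theta$ is independent of $\mu$, and $\E\phi(\theta)=I(W)$. Hence
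\[
H(C_m,\lambda W)\ge(1-\lambda)I(W)(1-\E\mu^2)\ge2(1-\lambda)I(W)P_{\rm b}.
\]
\end{IEEEproof}

\subsection{Mixing rule (Proposition~\ref{pro:mix})}\label{pf:mix}

\begin{IEEEproof}
The \emph{leading monomial} of a nonzero word is its first monomial in the order of Section~\ref{sec:code}. Let $\lead V$ be the set of leading monomials of the words in $V$, so that $|\lead V|=\dim V$. A leading monomial of $V\cap C^b$ lies in both $\lead V$ and $C^b$. Hence
\[
\E_b\dim(V\cap C^b)\le\sum_{a\in\lead V}\rho_k(a).
\]

Next, expand $J_{W'}(V)$ by the chain rule over the coefficients, in the same order. Fix $a\in\lead V$. Given the preceding coefficients, the coefficient of $x^a$ is uniform, and the receiver can subtract a known word to make the preceding ones zero. It can then add a uniformly random combination of the later monomials, which simulates $W'_{k,a}$. Therefore
\[
\sum_{a\in\lead V}I(W'_{k,a})\le J_{W'}(V).
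\]
Looking only at an information set of $V$ gives $I(W)\dim V\le J_W(V)$.

Combine these three inequalities with the hypothesis, and apply (O4) twice:
\[
\limsup_m\E_b\dim(V\cap C_m^b)\le\beta\lambda J_{W'}(V)+\gamma J_W(V)\le(\beta+\gamma)J_W(V)\le J_{(\beta+\gamma)W}(V).
\]
Theorem~\ref{thm:test}(c) finishes the proof.
\end{IEEEproof}

\subsection{Three profiles (Corollaries~\ref{cor:mhu}, \ref{cor:hybrid}, and~\ref{cor:flat})}\label{pf:apps}

We use a theorem of Hassani, Mori, Tanaka, and Urbanke \cite{HMTU}. Let $0<I(W)<1$, let $y$ be real, and let $f(m)=o(\sqrt m)$. Then the fraction of $a\subseteq[m]$ with
\[
\log_2\bigl(-\log_2Z(W_{m,a})\bigr)\ge m/2+y\sqrt m/2+f(m)
\]
tends to $I(W)Q(y)$, where $Q$ is the Gaussian tail function.

\begin{IEEEproof}[Proof of Corollary~\ref{cor:mhu}]
Fix any $y$ with $I(W')Q(y)>R$. For large $m$, the cited theorem shows that every row of the code satisfies the displayed inequality for $W'$ with $f=0$. Apply the theorem again to $W'_{k,a}$ with $m-k$ steps. The threshold shifts by $O(1)$, so
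\[
\limsup_m\rho_k(a)\le I(W'_{k,a})\,Q(y).
\]
Let $Q(y)$ decrease to $R/I(W')$. Proposition~\ref{pro:mix} then applies with $\beta=R/(\lambda I(W'))$ and $\gamma=0$. For the last sentence of the corollary, take $W'=\BEC(\alpha p)$ and $\lambda=(1-p)/(1-\alpha p)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:hybrid}]
The family $\II$ is decreasing, since unions and intersections of decreasing families are. Let $A$ be a uniformly random set of positive integers, conditioned on $A\cap[k]=a$. Put $Z_j:=Z(W_{j,A\cap[j]})$. By \cite{Ari09}, $Z_j$ converges almost surely to $0$ or $1$, and to $0$ with probability $I(W_{k,a})$. So for large $j$, uniformly in $m\ge j$, the events $\{Z_m\le1/2\}$ and $\{Z_j\le1/2\}$ differ with small probability.

For fixed $j$, conditioning on $A\cap[j]$ changes the distribution function of $|A\cap[m]|$ by $O(j/\sqrt m)$. Letting $m\to\infty$ and then $j\to\infty$ gives
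\[
\rho_k(a)\to R_1+(R_2-R_1)I(W_{k,a}).
\]
The case $k=0$ is the rate. Apply Proposition~\ref{pro:mix} with $\lambda=1$, $\beta=R_2-R_1$, and $\gamma=R_1/I(W)$. Their sum is $\beta+\gamma=R/I(W)<1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:flat}]
For $j\le k$, the differences $\rho_k(a)-\rho_k(a\cup\{j\})$ over $a\not\ni j$ are nonnegative and sum to $2^k\Delta_j\le2^k\Delta_1$. So for fixed $k$, all values of $\rho_k$ have the same limit as their mean, namely $R$. Apply Proposition~\ref{pro:mix} with $\beta=0$ and $\gamma=R/I(W)$.

For a weighted RM code, $2\Delta_1$ is the probability that a random subset sum of $w_2,\dots,w_m$ lies in $(r-w_1,r]$. This tends to zero by the central limit theorem when $w_1/\|w\|_2\to0$.
\end{IEEEproof}

\end{document}
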